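\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\err}{\operatorname{err}}

\title{The Sharpest Switching of a Geometric Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how abruptly a geometric phase can switch at a degeneracy. Let the degeneracy be lifted by a term $\lambda V(t)$ with $0\le V\le 1$, and let the phase jump by $\gamma$ in a process of duration $T$. On any closed set $E$ of non-zero splittings, the least possible worst-case error of the amplitude is, to leading order in $1/T$,
\[
\frac{\gamma(2\pi-\gamma)}{4T}\int_E\frac{d\lambda}{\lambda^2}.
\]
The lower bound holds for every drive and any number of levels, and two-level loops attain it. We also obtain the optimal exchange between phase error and leakage, and a sum rule that bounds the width of the switch. The empirical width law of Yahalom and Englman for a molecular dimer is thereby derived and extended to general systems.

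\bigskip
keywords: Berry's phase; Degeneracy; Non-adiabatic error; Quantum control
\end{abstract}

\section{Introduction}

A quantum state that is carried slowly round a loop returns with a geometric phase \cite{Berry}, while a degenerate multiplet returns with a unitary matrix \cite{WZ}. The two rules need not agree when a degeneracy is only just lifted. Yahalom and Englman \cite{YE} met this situation in a dimer with two interacting electrons, where the sign acquired in one revolution is reversed at a degeneracy. They fitted the half-width of the reversal by $0.54\,\omega$, with $\omega$ the frequency of revolution, and expected a similar law in other systems. They also proposed the abruptness of the switch as a means of quantum control. The passage between the two regimes has since been studied in spin models \cite{DM}.

It is natural to ask how abrupt the switch can be made when the loop, the schedule and the number of levels are all free. Two known results bear on this. A loop with geometric phase $\gamma$ has Fubini--Study length at least $\sqrt{\gamma(2\pi-\gamma)}$, which is the isoholonomic inequality \cite{Mont,HS}. Also, when a fixed smooth loop is traversed in a long time $T$, the ground state suffers a phase error of order $1/T$ and of definite sign \cite{ROP,Kiumi}. For a two-level splitting $\lambda$, the two results together give an error of at least $\gamma(2\pi-\gamma)/\lambda T$. Related constraints are known for the first-order response of gates to a detuning \cite{JTP} or to a delay \cite{HH}.

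These statements concern either a fixed loop or a single value of the splitting. They do not give the limit for a drive that is designed afresh for each $T$. Such drives can do better, and at isolated frequencies they can cancel unwanted excitation \cite{MW}.

In this work we solve the optimization problem to leading order in $1/T$, for an arbitrary closed set of non-zero splittings. On a half-line of splittings, the adiabatic error just quoted can be reduced by a factor of four and by no more. The optimal drive does this by causing a small amount of leakage on purpose.

One ingredient is borrowed from the theory of passive media, where positivity limits the performance over a frequency band \cite{GS,CM}. The new ingredients are an isoholonomic inequality in imaginary time, which fixes the constant, and a construction of loops that reach the bound. The proofs are collected in the last section.

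\section{The physical model}

With $\hbar=1$, the dimer of \cite{YE} has the Hamiltonian
\[
H=\tfrac12(G_1Z_1+G_2Z_2+GZ_1Z_2),\qquad
Z_m=\sigma_z^{(m)}\cos\phi_m+\sigma_x^{(m)}\sin\phi_m ,
\]
where $\phi_m(t)$ are the vibrational angles. The occupied level has $Z_1=Z_2=1$ and energy $\kappa_1=\frac12(G_1+G_2+G)$. Put $P_m=\frac12(1-Z_m)$, and measure the departure from degeneracy by $\lambda=-(G+G_1)$. Removing the dynamic phase leaves
\begin{equation}
H-\kappa_1=\lambda P_1-(G_2+G)P_2+2GP_1P_2 .
\label{dimer}
\end{equation}
The control parameter thus multiplies a non-negative operator. This is the only feature of the dimer that our lower bound needs.

By a \emph{switch} of duration $T$ we mean any finite-dimensional system
\begin{equation}
i\dot\Psi=[H_0(t)+\lambda V(t)]\Psi,\qquad 0\le V(t)\le1,\qquad 0\le t\le T,
\label{SE}
\end{equation}
together with unit vectors $\psi_{\rm in}=\Psi(0)$ and $\psi_{\rm out}$. The Hermitian operators $H_0$ and $V$ are piecewise continuous. None of these data depends on $\lambda$. We study the amplitude
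\[
a(\lambda)=\langle\psi_{\rm out}|\Psi(T)\rangle,\qquad w=a(0).
\]
The desired value away from degeneracy is $a=1$, so a sign switch has $w=-1$. No adiabatic assumption is made. The form (\ref{SE}) is natural at any twofold degeneracy, since a Hermitian $2\times2$ matrix becomes semidefinite when one of its eigenvalues is subtracted.

An \emph{eigenvector path} is a switch of the following special kind. We have $H_0=0$, and $V$ is continuous with a simple eigenvalue zero. Its unit eigenvector $e(t)$ is piecewise $C^1$ and parallel transported, $\langle e|\dot e\rangle=0$. Finally, $\psi_{\rm in}=e(0)$ and $\psi_{\rm out}=e(T)$. Then $a\to1$ at large $|\lambda|$ by the adiabatic theorem. If the path is a closed loop with Berry phase $-\gamma$, then $w=e^{i\gamma}$.

Two-level paths are conveniently generated by a complex function $q(t)$ through
\begin{equation}
\dot c_0=-\bar q\,c_1,\qquad \dot c_1=q\,c_0-i\lambda c_1,\qquad (c_0,c_1)|_{t=0}=(1,0).
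\label{frame}
\end{equation}
Let $W(t)$ be the propagator of (\ref{frame}) at $\lambda=0$. The substitution $\Psi=W^\dagger c$ gives an eigenvector path with
\[
V=W^\dagger|1\rangle\langle1|W,\qquad e=W^\dagger|0\rangle,\qquad \|\dot e\|=|q|,\qquad a=c_0(T).
\]
The path is closed when $|w|=1$.

Suppose now that $|G_2\pm G|\to\infty$ in (\ref{dimer}) at fixed $\lambda$. By the adiabatic theorem for an isolated group of levels \cite{Kato,Nenciu}, the second electron stays in the state $P_2=0$ and the first evolves under $\lambda P_1$. The dimer then reduces to (\ref{frame}) with the real function $q=\dot\phi_1/2$.

The size of a switch will be measured by the length $\ell(w)\ge0$ defined by
\begin{equation}
\ell(w)^2=\max_{|\kappa|\le\pi}\Big\{\big[\arccos\re(e^{-i\kappa}w)\big]^2-\kappa^2\Big\}.
\label{ell}
\end{equation}
This is continuous in $w$, at most $\pi$, and positive for $w\ne1$. For a pure phase it is the isoholonomic length,
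\[
\ell(e^{i\gamma})^2=\gamma(2\pi-\gamma),\qquad 0\le\gamma\le2\pi .
\]
To see this, take $\gamma\le\pi$, as we may by conjugation. The arc cosine is then at most $\min(\pi,\gamma+|\kappa|)$, and the maximum occurs at $\kappa=\gamma-\pi$.

\section{Time evolution}

(A) Uniform revolution.

For $q=ve^{-i\nu t}$ on an interval of length $\tau$, the propagator $S$ of (\ref{frame}) is given by Rabi's solution. With $\Delta=\lambda-\nu$ and $\Omega^2=\Delta^2/4+|v|^2$,
\begin{equation}
S_{00}=e^{-i\Delta\tau/2}\Big[\cos\Omega\tau+\frac{i\Delta}{2\Omega}\sin\Omega\tau\Big],\qquad
|S_{01}|=|S_{10}|\le\frac{|v|}{|\Omega|}.
\label{rabi}
\end{equation}
The reduced dimer with $\phi_1=\omega t$ has $v=\omega/2$, $\nu=0$ and $\tau=2\pi/\omega$. Put $x=|\lambda|/\omega$ and $u=x+\sqrt{1+x^2}$. Then
\begin{equation}
\re a=\frac{u^2\cos(\pi/u)+\cos\pi u}{u^2+1}.
\label{profile}
\end{equation}
The numerator is negative for $1\le u\le\frac32$ and positive for $u\ge2$. In between, its derivative is at least $\pi\sqrt3/2-2>0$. It therefore has a single zero, and its signs at $u=1.74$ and $u=1.75$ place that zero at $0.58<|\lambda|/\omega<0.59$.

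The degeneracy was also lifted in \cite{YE} by a constant off-diagonal element $\delta H_{12}$. It was noted there that the effect is that of a splitting $\delta H_{12}$, instead of the expected $2\delta H_{12}$. The reason is that this perturbation projects onto $P_2=0$ as $\delta H_{12}\cos^2(\phi_2/2)\,\sigma_x^{(1)}$, and $\cos^2(\phi_2/2)$ has mean $\frac12$ over whole revolutions of $\phi_2$. At $\lambda=0$ this gives $a=-\cos(\pi\,\delta H_{12}/\omega)$, whose first zero is at $\delta H_{12}=\omega/2$. The coefficient $0.54$, which was used for both perturbations, lies between the two exact values.

\medskip
(B) The width of a general switch.

\medskip\noindent
{\bf Theorem 1.} {\it Every switch satisfies
\[
\int_{-\infty}^{\infty}[1-\re a(\lambda)]\,d\lambda\ \ge\ \frac{\pi\,\ell(w)^2}{T}.
\]
For an eigenvector path the integral equals $\pi\Gamma$, where
\[
\Gamma=\int_0^T\langle\dot e|V^{-1}|\dot e\rangle\,dt
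\]
and the inverse is taken on the complement of $e$. If in addition $w=-1$, the zeros $-\lambda_-<0<\lambda_+$ of $\re a$ nearest to the degeneracy obey
\[
\lambda_\pm\ge\frac{\pi}{2T},\qquad \lambda_++\lambda_-\le\pi\Gamma .
\]}

For a given loop and schedule, $\Gamma$ is proportional to $1/T$. This proves, for eigenvector paths, the general width law anticipated in \cite{YE}. Uniform revolution has $\Gamma=\pi^2/T$, so no sign switch has a smaller area than (\ref{profile}).

\medskip
(C) The sharpest switch.

For control purposes, what matters is how nearly $a$ equals $1$ at all the splittings for which the switch should be off. Let these form a non-empty closed set $E\subset\mathbb R$ with $0\notin E$, and put
\[
\lambda_0=\min_{\lambda\in E}|\lambda|,\qquad \mu=\int_E\frac{d\lambda}{\lambda^2}.
\]
To first order, the real part of $1-a$ is half the leakage probability, and its imaginary part is minus the phase error. We allow these to be weighted differently. Let $K\subset\mathbb C$ be a compact convex set, symmetric about the imaginary axis, with $0$ in its interior. Define
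\[
\err=\inf\{\epsilon>0:\ 1-a(\lambda)\in\epsilon K\ \text{ for all }\lambda\in E\}.
\]
Write $C$ for the logarithmic capacity of $K$, and $b=\max_{\zeta\in K}\re\zeta$. For the unit disk, $C=b=1$ and $\err=\sup_E|1-a|$.

\medskip\noindent
{\bf Theorem 2.} {\it (i) Take any switch with $w\neq1$, and write $\ell=\ell(w)$. For every $y>0$,
\begin{equation}
\err\ \ge\ \frac{\Lambda(yT)\,I(y)}{4C+b\,I(y)},
\label{finite}
\end{equation}
where
\[
I(y)=\int_E\frac{y\,d\lambda}{\lambda^2+y^2},\qquad
\Lambda(Y)=1-\exp\Big[-\frac{\ell^2}{Y}+\frac{2\pi^2}{Y(Y+2)}\Big].
\]
In particular, with an absolute constant $C_0$,
\begin{equation}
\err\ \ge\ \frac{\mu}{4CT}\Big(\ell^2-\frac{C_0}{\sqrt{\lambda_0T}}\Big).
\label{asym}
\end{equation}

(ii) Let $0<\gamma<2\pi$. There are closed two-level eigenvector paths, one for each large $T$ and each with $w=e^{i\gamma}$ exactly, for which
\begin{equation}
\lim_{T\to\infty}T\err=\frac{\gamma(2\pi-\gamma)\,\mu}{4C}.
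\label{sharp}
\end{equation}
If $\gamma=\pi$, $E=-E$ and $K$ is also symmetric about the real axis, the function $q$ may be taken real.}

\medskip
Thus (\ref{sharp}) is the optimum over all switches with $w=e^{i\gamma}$. Extra levels and an arbitrary additional drive $H_0$ do not improve it. In the real case it is reached in the reduced dimer by a suitable choice of $\phi_1(t)$ alone.

\section{Discussion}

Take $K$ to be the unit disk. A uniformly traversed shortest loop has the error $\ell^2/\lambda_0T$ to leading order. The optimum is
\[
\frac{\ell^2}{2\lambda_0T}\quad\text{for }E=\{|\lambda|\ge\lambda_0\},\qquad
\frac{\ell^2}{4T}\Big(\frac1{\lambda_0}-\frac1{\lambda_1}\Big)\quad\text{for }E=[\lambda_0,\lambda_1],
\]
where $\lambda_1=\infty$ is allowed. A sign switch that is complete to within a small $\epsilon$ on both sides of the degeneracy therefore needs a half-width of at least $\pi^2/(2\epsilon T)$, to leading order. Pulse shaping cannot turn this $1/\epsilon$ into a logarithm.

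The optimal drive is a uniform circuit preceded by a short modulation of amplitude $O(T^{-1/2})$. In the two-sided case it aims at the profile
\[
1-a(\lambda)=\frac{\ell^2}{2\lambda_0T}\Big[\sqrt{1-\lambda_0^2/\lambda^2}-\frac{i\lambda_0}{\lambda}\Big],\qquad|\lambda|\ge\lambda_0 .
\]
The modulation causes leakage of order $1/T$. The dispersion that accompanies this leakage cancels half of the adiabatic phase error.

Theorem 2 gives the exact rate of this exchange. Suppose that the leakage probability and the phase error must lie in an ellipse with semi-axes $p$ and $\varphi$. The corresponding region for $1-a$ has semi-axes $p/2$ and $\varphi$, and hence capacity $(p+2\varphi)/4$. At fixed ratio $p/\varphi$ and to leading order, the boundary of what can be achieved is
\begin{equation}
p+2\varphi=\frac{\gamma(2\pi-\gamma)}{T}\int_E\frac{d\lambda}{\lambda^2}.
\end{equation}
In particular, suppressing the leakage alone cannot remove the error.

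The result extends to non-Abelian holonomies. Let the zero level of a closed loop $V(t)$ be degenerate. The amplitudes between its parallel frames form a matrix $\hat a(\lambda)$, and $\hat a(0)$ is unitary, with eigenvalues $e^{i\gamma_j}$. Apply part (i) to each eigenvector, and part (ii) to a direct sum of two-level loops. The least value of $\sup_E\|1-\hat a\|$ is then $\max_j\gamma_j(2\pi-\gamma_j)\,\mu/4T$ to leading order.

Equation (\ref{frame}) also describes an atom driven at detuning $\lambda$. The same limits therefore hold for frequency-selective phase pulses, such as $2\pi$ pulses used for conditional sign changes.

We note the scope of these statements. The lower bound holds for every $w$, and so applies to the full four-state dimer at finite couplings. Its attainment is proved for $|w|=1$ and at leading order in $1/T$. The hypothesis $V\ge0$ is used throughout. Kiumi's cancellation of the $1/T$ error \cite{Kiumi} combines evolutions under $H$ and $-H$, and so lies outside the class (\ref{SE}).

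\section{Algebraic treatment}

We first pass to the interaction picture of $H_0$. This preserves $0\le V\le1$, so we may assume $H_0=0$ and $w=\langle\psi_{\rm out}|\psi_{\rm in}\rangle$. Put $s=i\lambda$ and $A(s)=a(\lambda)$. The equation of motion is $\dot\Psi=-sV\Psi$. Hence $A$ is entire, and $|A|\le1$ for $\re s\ge0$.

We call a function \emph{positive} if it is analytic with non-negative real part in $\re s>0$. In particular, $1-A$ is positive. The standard facts on such functions, on conformal maps and on harmonic measure that we use can be found in \cite{Garnett,Ransford}.

\medskip
(A) An inequality in imaginary time.

\medskip\noindent
{\bf Lemma.} {\it For every switch and every $y>0$, \ $1-\re A(y)\ge\Lambda(yT)$.}

\medskip\noindent
{\it Proof.} Rescale time to $[0,1]$ and put $Y=yT$, so that $\chi'=-YV\chi$ with $\chi(0)=\psi_{\rm in}$. The vector $\chi$ never vanishes. Let $\angle$ denote the angle between vectors in the real inner product $\re\langle\cdot|\cdot\rangle$.

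Choose a maximizing $\kappa$ in (\ref{ell}), and set $\xi(t)=e^{(Y/2+i\kappa)t}\chi(t)$. (A linear phase of this kind also proves the ordinary isoholonomic inequality; see \cite{HH}.) Then
\[
\xi'=[Y(\tfrac12-V)+i\kappa]\,\xi .
\]
The operator in brackets is normal, and its squared norm is at most $Y^2/4+\kappa^2$. Writing $\xi=e^{m}n$ with $m$ real and $\|n\|=1$, we obtain
\[
m'^2+\|n'\|^2\le Y^2/4+\kappa^2 .
\]
Put $L=\log\|\chi(1)\|$ and $\alpha=\angle(\psi_{\rm in},e^{i\kappa}\chi(1))$. We have $\int m'=Y/2+L$ and $\int\|n'\|\ge\alpha$. The Cauchy--Schwarz inequality gives $(Y/2+L)^2+\alpha^2\le Y^2/4+\kappa^2$, whence
\[
YL\le\kappa^2-\alpha^2 .
\]

Next let $\theta=\angle(\chi(1),\psi_{\rm out})$ and
\[
\alpha_0=\angle(\psi_{\rm in},e^{i\kappa}\psi_{\rm out})=\arccos\re(e^{-i\kappa}w).
\]
Then $\re A(y)=e^L\cos\theta$, and $\alpha\ge|\alpha_0-\theta|$ by the triangle inequality. If $\theta\ge\pi/2$ there is nothing to prove, because $\Lambda<1$. Otherwise $\cos\theta\le e^{-\theta^2/2}$, and maximizing over $\theta$ gives
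\[
\log\re A(y)\le\frac{\kappa^2-(\alpha_0-\theta)^2}{Y}-\frac{\theta^2}{2}
\le\frac{\kappa^2}{Y}-\frac{\alpha_0^2}{Y+2}
=-\frac{\ell^2}{Y}+\frac{2\alpha_0^2}{Y(Y+2)} .
\]
Since $\alpha_0\le\pi$, the lemma follows. \hfill$\square$

\medskip
(B) Proof of Theorem 1.

The function $1-\re A$ is bounded, harmonic and non-negative in the half-plane. Poisson's formula and monotone convergence give
\[
\int[1-\re a]\,d\lambda=\lim_{y\to\infty}\int\frac{y^2[1-\re a]}{\lambda^2+y^2}\,d\lambda
=\pi\lim_{y\to\infty}y\,[1-\re A(y)] .
\]
(This step is familiar from the trace formulae of scattering theory.) By the lemma, the last expression is at least $\pi\ell^2/T$.

For an eigenvector path, write the solution at $s=y$ as $c\,e+\chi_\perp$, with $\chi_\perp\perp e$. Then
\[
\dot c=\langle\dot e|\chi_\perp\rangle,\qquad
\dot\chi_\perp=-y\tilde V\chi_\perp-c\,\dot e-\dot c\,e,\qquad \tilde V=V+|e\rangle\langle e| .
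\]
By continuity, $\tilde V\ge d$ for some $d>0$. The propagator $D(t,t')$ of $-y\tilde V$ thus has norm at most $e^{-yd(t-t')}$. Duhamel's formula gives $\chi_\perp=O(1/y)$, and hence $\dot c=O(1/y)$ and $c=1+O(1/y)$. Consequently
\[
y\chi_\perp(t)=-y\int_0^tD(t,t')\,\dot e(t')\,dt'+O(1/y).
\]
This is bounded, and the substitution $t'=t-t''/y$ shows that it tends to $-V^{-1}\dot e$ for almost every $t$. Integrating the equation for $\dot c$, we find $y[1-A(y)]\to\Gamma$, which is the sum rule.

Now let $w=-1$. On $(-\lambda_-,\lambda_+)$ the integrand exceeds $1$, so $\lambda_++\lambda_-\le\pi\Gamma$. For real $\lambda$, Duhamel's formula also gives $\|\partial_\lambda\Psi(T)\|\le T$. The angle $\arccos\re a$ therefore needs a change of at least $\pi/2T$ in $\lambda$ to fall from $\pi$ to $\pi/2$. \hfill$\square$

\medskip
(C) Proof of Theorem 2(i).

The argument is a conformal version of the composition method of \cite{GS,CM}, applied at the finite point $s=y$.

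Let $\Phi$ map the exterior of $K$ conformally onto the exterior of the unit disk, with $\Phi(\zeta)=\zeta/C+O(1)$ at infinity. By symmetry, $\Phi(-\bar\zeta)=-\overline{\Phi(\zeta)}$. Therefore
\begin{equation}
g=C\,(\Phi-1/\Phi)
\label{g}
\end{equation}
maps $\mathcal D=\{\re\zeta>0\}\setminus K$ conformally onto the right half-plane, and $g(\zeta)=\zeta+O(1)$. It extends to a homeomorphism of the closures, and it takes the right-hand boundary arc of $K$ onto the segment $i[-2C,2C]$. The harmonic function $\re\zeta-\re g$ is bounded in $\mathcal D$ and is at most $b$ on its boundary. Hence $\re g\ge\re\zeta-b$.

For $\zeta\in\mathcal D$, let $\pi U(\zeta)$ be the angle that this segment subtends at $g(\zeta)$. Put $U=1$ on $K$. In the open right half-plane, $U$ is continuous, lies between $0$ and $1$, and is harmonic off $K$. It is therefore superharmonic there. Moreover
\begin{equation}
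\pi U(\zeta)\le\frac{4C}{\re g(\zeta)}\le\frac{4C}{\re\zeta-b}\qquad(\re\zeta>b).
\label{U}
\end{equation}

Take $\epsilon>\err$ and put $h=(1-A)/\epsilon$. Since $w\ne1$, the maximum principle gives $\re h>0$ for $\re s>0$. So $U\circ h$ is bounded, non-negative and superharmonic.

For $\lambda\in E$ we have $h(i\lambda)\in K$. If $\re h(i\lambda)=0$, then $|a|\le1$ forces $h(i\lambda)=0$, which is an interior point of $K$. Thus in every case $U(h(s))\to1$ as $s\to i\lambda$. The minimum principle now bounds $U\circ h$ below by the harmonic measure of $iE$:
\[
\pi U(h(y))\ge I(y).
\]
By the lemma, $\re h(y)\ge\Lambda/\epsilon$. We may assume $I>0$. Either $\Lambda/\epsilon\le b$, or (\ref{U}) applies. In both cases $\Lambda/\epsilon\le b+4C/I$, and letting $\epsilon\downarrow\err$ gives (\ref{finite}).

To obtain (\ref{asym}), choose $y=\sqrt{\lambda_0/T}$, so that $Y=\sqrt{\lambda_0T}$. If $Y<1$, the claim is trivial once $C_0\ge\pi^2$. For $Y\ge1$ we have, with an absolute constant in the $O$ term,
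\[
\Lambda(Y)\ge\frac{\ell^2}{Y}-O(Y^{-2}),\qquad \frac{y\mu}{1+Y^{-2}}\le I(y)\le y\mu\le\frac2Y .
\]
Also $b\le2C$, because $K$ contains a segment of length $2b$, whose capacity is $b/2$. Substituting these into (\ref{finite}) gives (\ref{asym}). \hfill$\square$

\medskip
(D) Proof of Theorem 2(ii).

We construct an extremal positive function and then realize it by a drive. Fix $\eta>0$. We shall often use the fact that a sufficiently small displacement takes points of $(1+j\eta)K$ into $(1+(j+1)\eta)K$, which holds because $K$ is convex with $0$ in its interior.

\smallskip
{\it Step 1: the extremal function.}
The set $\{1/\lambda:\lambda\in E\}\cup\{0\}$ is compact and has measure $\mu$. Cover it by finitely many disjoint intervals $[x_j,x_j']$ of total length $\mu'$, where $\mu<\mu'<\mu+\eta$. Put
\[
Q(x)=\prod_j\frac{x-x_j'}{x-x_j},\qquad J=\frac{1+Q}{1-Q}.
\]
(Such products are classical in the analytic capacity of linear sets \cite{Pomm}.)

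In the upper half-plane, $\arg Q$ is the total angle subtended by the intervals, and so lies in $(0,\pi)$. On the intervals, $Q$ is non-positive or infinite. Hence $J$ maps the upper half-plane into itself and the intervals into $[-1,1]$. At infinity, $J\sim2x/\mu'$.

With $g$ from (\ref{g}), define
\[
h_*(s)=g^{-1}\big(-2iC\,J(i/s)\big),\qquad M=4C/\mu' .
\]
This function is positive. It extends continuously to a neighbourhood of $iE\cup\{\infty\}$ in the closed half-plane, and it maps that set into $K$. Also $s\,h_*(s)\to M$ as $s\downarrow0$. By the Herglotz representation, $h_1=h_*-M/s$ is therefore positive too.

\smallskip
{\it Step 2: a rational approximation.}
Regard $h_1$ as a function of $z=(1-s)/(1+s)$ in the unit disk. As $r\uparrow1$, $h_1(rz)$ converges to $h_1(z)$ uniformly on the compact image of $iE\cup\{\infty\}$. Fix $r$ near $1$, add a small positive constant, and take a Taylor polynomial of high degree. This gives a rational function $k_0(s)$ that is bounded on $\re s\ge0$, has real part bounded away from zero there, and satisfies
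\[
M/s+k_0(s)\in(1+\eta)K\qquad(s\in iE).
\]

We next remove its value at infinity. For small $\rho>0$ and large $N$, put
\[
k(s)=\frac1N\sum_{j=1}^N\frac{1}{1/k_0(s)+\rho^{2j}s}.
\]
Each term is positive, vanishes at infinity, and is bounded on $\re s\ge0$ by a constant that depends only on $k_0$.

At $s=i\lambda$, the $j$-th term is $k_0+O(\rho)$ if $\rho^{2j}|\lambda|\le\rho$, and it is $O(\rho)$ if $\rho^{2j}|\lambda|\ge1/\rho$. At most one index satisfies neither condition. Thus
\[
k=\vartheta k_0+O(\rho+1/N),
\]
where $\vartheta(\lambda)\in[0,1]$, and $\vartheta=1$ for $|\lambda|\le1/\rho$. For larger $|\lambda|$ we have $M/s=O(\rho)$. In all cases, then,
\[
M/s+k=\vartheta\,(M/s+k_0)+O(\rho+1/N).
\]
By convexity, this lies in $(1+2\eta)K$ on $iE$ for suitable $\rho$ and $N$.

\smallskip
{\it Step 3: the modulation.}
For $f\in L^1(0,\infty)$ define
\[
k_f(s)=\iint_{t>t'>0}\overline{f(t)}\,f(t')\,e^{-s(t-t')}\,dt'\,dt .
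\]
On the imaginary axis, $2\re k_f(i\lambda)=\big|\int\bar f(t)e^{-i\lambda t}dt\big|^2$.

The function $2\re k(i\lambda)$ is rational and non-negative, has no real poles, and vanishes at infinity. It therefore factorizes as $|F(i\lambda)|^2$, where $F$ is rational, vanishes at infinity and has all its poles in $\re s<0$. Let $\bar f$ be the inverse Laplace transform of $F$. It is a finite sum of polynomials times decaying exponentials.

Now $k_f$ and $k$ are bounded and analytic in the half-plane, have the same real part on the axis, and vanish as $s\to+\infty$. Hence they are equal. Finally, $k_f$ depends continuously on $f\in L^1$, uniformly on $\re s\ge0$. So we may cut $f$ off at a finite time $T_1$ and retain
\begin{equation}
M/s+k_f(s)\in(1+3\eta)K\qquad(s\in iE).
\label{target}
\end{equation}

\smallskip
{\it Step 4: the loop.}
Let $\ell^2=\gamma(2\pi-\gamma)$. We build $q$ in (\ref{frame}) from three consecutive pieces. The estimates are for $T\to\infty$ with everything above fixed, and they are uniform in $\lambda\in E$.

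The first piece is $q=\sqrt{\ell^2/MT}\,f(t)$ on $[0,T_1]$. The Dyson series gives
\[
S_{00}=1-\frac{\ell^2}{MT}\,k_f(s)+O(T^{-2}),\qquad S_{01},\,S_{10}=O(T^{-1/2}),
\]
and these hold at $\lambda=0$ as well. Let $(W_0,W_1)$ be the first column of $S$ at $\lambda=0$.

The other two pieces have the form (\ref{rabi}). Choosing $\Omega$ with the sign of $\Delta$ and expanding, we find for $|\Delta|\ge\lambda_0/2$
\begin{equation}
S_{00}=e^{i|v|^2\tau/\Delta}+O(|v|^2+|v|^4\tau),\qquad S_{01},\,S_{10}=O(|v|).
\label{far}
\end{equation}

The second piece closes the small gap left by the first. It has $\tau=\sqrt T$ and $\nu=0$, and $v$ is the small solution of
\[
\frac{v}{|v|}\tan(|v|\tau)=-\frac{W_1}{W_0},
\]
with $v=0$ if $W_1=0$. Thus $v=O(1/T)$. At $\lambda=0$, the first two pieces together take $(1,0)$ to $(e^{i\beta},0)$, where $\beta=\arg W_0=O(1/T)$. On $E$, equation (\ref{far}) gives $S_{00}=1+O(T^{-3/2})$ for this piece.

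The third piece fills the remaining time $\tau=T-T_1-\sqrt T$. With $\gamma'=\gamma-\beta$, we take
\[
\nu\tau=2(\gamma'-\pi),\qquad v\tau=\sqrt{\gamma'(2\pi-\gamma')}.
\]
At $\lambda=0$ we then have $|\Omega|\tau=\pi$, and (\ref{rabi}) gives $S_{00}=e^{i\gamma'}$. The complete path is therefore closed, with $w=e^{i\gamma}$ exactly. On $E$, equation (\ref{far}) gives for this piece
\[
S_{00}=1-\frac{\ell^2}{sT}+O(T^{-3/2}).
\]

We now multiply the three unitary matrices. Apart from the product of their $00$ entries, every contribution to $a$ contains off-diagonal entries from two different pieces. The off-diagonal entries of the last two pieces are $O(1/T)$, so each such contribution is $O(T^{-3/2})$. Hence
\[
1-a=\frac{\ell^2}{MT}\Big[\frac Ms+k_f(s)\Big]+O(T^{-3/2})\qquad(s\in iE).
\]
By (\ref{target}),
\[
\limsup_{T\to\infty}T\err\le(1+4\eta)\,\frac{\ell^2(\mu+\eta)}{4C}.
\]
Letting $\eta$ decrease sufficiently slowly with $T$, and using part (i), we obtain (\ref{sharp}).

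In the symmetric case, replace $k(s)$ after Step 2 by $\frac12[k(s)+\overline{k(\bar s)}]$. The symmetries of $E$ and $K$, together with convexity, preserve the inclusion in $(1+2\eta)K$. Then $F$ can be chosen with real coefficients, so $f$, $W_0$ and $W_1$ are real and $\beta=0$. For $\gamma=\pi$ we also have $\nu=0$, and $q$ is real throughout. \hfill$\square$

\medskip
To summarize, the area under the switching curve is at least $\pi\ell^2/T$, and uniform revolution attains this value. The least residual error on a set of splittings is $\ell^2\mu/4CT$ to leading order, and a weakly modulated two-level loop attains it. In this last expression, $\ell$ depends only on the phase jump, $\mu$ only on the set of splittings, and $C$ only on how the errors are weighted.

\begin{thebibliography}{99}
\bibitem{Berry} M. V. Berry, Proc. R. Soc. Lond. A {\bf 392}, 45 (1984).
\bibitem{WZ} F. Wilczek and A. Zee, Phys. Rev. Lett. {\bf 52}, 2111 (1984).
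\bibitem{YE} A. Yahalom and R. Englman, Switching of geometric phase in degenerate systems, Phys. Lett. A {\bf 272}, 166 (2000).
\bibitem{DM} D. De Munshi and M. Mukherjee, Signature of non-Abelian to Abelian transition in spin systems through geometric phase, arXiv:1410.5057.
\bibitem{Mont} R. Montgomery, Commun. Math. Phys. {\bf 128}, 565 (1990).
\bibitem{HS} N. H\"ornedal and O. S\"onnerborn, Tight lower bounds on the time it takes to generate a geometric phase, Phys. Scr. {\bf 98}, 105108 (2023).
\bibitem{ROP} G. Rigolin, G. Ortiz and V. H. Ponce, Phys. Rev. A {\bf 78}, 052508 (2008).
\bibitem{Kiumi} C. Kiumi, Adiabatic error cancellation in Berry phase estimation, arXiv:2604.20952.
\bibitem{JTP} S. Jandura, J. D. Thompson and G. Pupillo, Optimizing Rydberg gates for logical qubit performance, arXiv:2210.06879.
\bibitem{HH} K. Hai and J. Huang, Phase compensation and rigidity in holonomic gates under local timing constraints, arXiv:2612.38489.
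\bibitem{MW} F. Motzoi and F. K. Wilhelm, Improving frequency selection of driven pulses using derivative-based transition suppression, arXiv:1310.8363.
\bibitem{GS} M. Gustafsson and D. Sj\"oberg, New J. Phys. {\bf 12}, 043046 (2010).
\bibitem{CM} M. Cassier and G. W. Milton, Bounds on Herglotz functions and fundamental limits of broadband passive quasi-static cloaking, arXiv:1610.08592.
\bibitem{Kato} T. Kato, J. Phys. Soc. Japan {\bf 5}, 435 (1950).
\bibitem{Nenciu} G. Nenciu, J. Phys. A {\bf 13}, L15 (1980).
\bibitem{Garnett} J. B. Garnett, {\it Bounded Analytic Functions} (Academic Press, 1981).
\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{Pomm} Ch. Pommerenke, Arch. Math. {\bf 11}, 270 (1960).
\end{thebibliography}

\end{document}
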